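# A One-Third Law for the Hierarchy of Three-Frequency Resonances

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the hierarchy of resonances in weakly nonlinear quasiperiodically forced circle maps, including the forced Arnold map. For almost every small coupling and almost every rotation vector in a Diophantine set, the widest plateau within distance $r$ of the rotation number has width $\exp(-r^{-1/3+o(1)})$. The generalized Farey ordering, conjectured to be universal, fails in all but finitely many tree intervals around that rotation number. In the weak-coupling limit, the widest plateau in a small window belongs with probability tending to one to the resonance of least order, and its logarithmic width has a limit distribution independent of the map. The proofs rest on a lower bound for plateau widths that is uniform in the order of the resonance.

---

A periodically forced oscillator locks at rational frequency ratios, and its rotation number traces a staircase as a parameter varies. The usual guide to the sizes of the steps is the Farey rule: between two neighbouring fractions, the widest plateau is expected at their mediant, which has the smallest denominator.

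With two forcing frequencies $f_1$ and $f_2$, the response $f_0$ can lock whenever the three frequencies satisfy an integer relation [1]. Cartwright, González and Piro [2] proposed that these resonances are ordered by a generalized Farey tree. They supported the proposal with experiments and simulations, and conjectured that it is universal in a large class of systems. In this paper we decide the question for the standard model, the quasiperiodically forced Arnold map [3], and for a class of analytic maps containing it. The tree contains all resonances of sufficiently low order, but at high order it gives way to a different law, which is universal in this class.

Earlier results do not compare a plateau with the infinitely many others near it. Perturbation theory treats one tongue at a time as the coupling tends to zero [4–6]. Locking is known to be abundant in certain families [7], to be dense for topologically generic forcing [8], and to arise under perturbation of systems close to rotations [9]. A hierarchy requires lower bounds that are uniform in the order. Such bounds exist for the spectral gaps of the almost Mathieu operator [10], where the circle dynamics is projective, but we know of none for nonlinear forced circle maps. On the arithmetic side, Meiss and Sander [11] observed that the least order of a resonance within distance $r$ of a random frequency vector scales as $r^{-1/3}$, and Marklof [12] proved a limit law for it. Our contribution is the passage from orders to widths.

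We first recall the tree. Set $f_1=1$ and $f_2=\omega$, with $\omega$ irrational. A *resonance* is a primitive integer vector $n=(q,m,p)$ with $q\ge1$. Its frequency is $\rho_n=(p-m\omega)/q$ and its *order* is $|n|=q+|m|$.

Fix positive integers $P$ and $Q$; in [2], $P/Q$ is a convergent of $f_1/f_2$. Let $J$ be the open interval between $1/P$ and $\omega/Q$, and let $\Delta=|Q-P\omega|$ be the detuning. Repeated mediants of the endpoints produce the *nodes*

$$\frac{i+j\omega}{iP+jQ},\qquad \gcd(i,j)=1,\tag{1}$$

of order $iP+j(Q+1)$. A *tree interval* is the open interval between two nodes with $|ij'-i'j|=1$. If their denominators are $q$ and $q'$, its length is $\Delta/qq'$. Its mediant has order equal to the sum of their orders, and every other node inside it has higher order. The hypothesis of [2] is that the mediant has the widest plateau in the interval.

Now consider the maps

$$F_\tau(x,\theta)=\big(x+\tau+\phi(x,\theta),\ \theta+\omega\big),\qquad \phi=\frac{\epsilon a}{2\pi}\big(\sin2\pi x+b\sin2\pi\theta\big)+\sum_{j\ge2}\epsilon^j\phi_j .\tag{2}$$

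Here $\epsilon>0$ is small, $a\in[1,2]$, and $b\neq0$ is fixed. Each $\phi_j(x,\theta)$ is a fixed real trigonometric polynomial with modes $|\nu|=|\nu_1|+|\nu_2|\le j$, whose Fourier coefficients have total modulus at most $K^j$. The Arnold map is the case $\phi_j=0$, with coupling $\epsilon a$.

For small $\epsilon$, all orbits of $F_\tau$ have the same mean advance in $x$, the rotation number [13]. Let $w(\rho)$ be the length of the set of $\tau$ for which it equals $\rho$. Put

$$I_r=(\rho-r,\rho+r),\qquad W(r)=\sup_{\rho'\in I_r}w(\rho').$$

We write $e(t)=e^{2\pi it}$, and $\langle t\rangle$ for the distance from $t$ to $\mathbb Z$. Let $\mathcal D_\gamma$ be the set of $\alpha=(\rho,\omega)$ with $\langle\nu\cdot\alpha\rangle\ge\gamma|\nu|^{-3}$ for all nonzero $\nu\in\mathbb Z^2$. Its complement in the unit square has measure $O(\gamma)$.

**Theorem 1.** *For each $\gamma>0$ there is $\epsilon_\gamma>0$ such that the following hold for almost every $(\epsilon,a,\alpha)\in(0,\epsilon_\gamma)\times[1,2]\times\mathcal D_\gamma$.*

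*(i) $W(r)=\exp(-r^{-1/3+o(1)})$ as $r\to0$.*

*(ii) For any $P,Q$ with $\rho\in J$, the mediant hypothesis fails in all but finitely many tree intervals containing $\rho$. If the mediant has order $N$, its plateau has width at most $2^{-N}$, while the interval contains a plateau that is not at a node and has width at least $\exp(-N^{2/3+o(1)})$.*

The exponent reflects a count: there are about $N^3$ resonances of order at most $N$ per unit frequency, but only $O(N^2)$ nodes. To state the finer law, define for a lattice $\mathcal L\subset\mathbb R^3$

$$\xi(\mathcal L)=\min\{y_1+|y_2|:\ y\in\mathcal L,\ |y_3|<y_1\}.$$

**Theorem 2.** *Draw $\alpha\in[0,1]^2$, $a\in[1,2]$ and $\epsilon\in[\epsilon_0,2\epsilon_0]$ uniformly and independently. Let $r\to0$ and $\epsilon_0\to0$, at arbitrary relative rates. With probability tending to one, $I_r$ contains a unique resonance of least order, and its plateau is strictly wider than every other in $I_r$. Moreover,*

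$$r^{1/3}\,\frac{\log W(r)}{\log\epsilon}\ \longrightarrow\ \xi(\mathcal L)\quad\text{in distribution},$$

*where $\mathcal L$ is a Haar-random lattice of covolume one. The limit does not depend on $b$ or on the $\phi_j$.*

Both theorems come from a two-sided estimate for a single plateau. Call $(q,m)$ *$G$-admissible* if $1\le|m|\le Gq$ and $\gcd(q,m)\le G$.

**Theorem 3.** *For each $G\geq1$ there is $C=C(G,b,K)$ with the following property. Let $(q,m)$ be $G$-admissible with $N=q+|m|\ge C$, let $1\le h\le N/4$, and let $\epsilon_0\le e^{-h}/4$. Draw $\omega,a,\epsilon$ as in Theorem 2, and draw $p$ uniformly from the residues modulo $q$ that are prime to $\gcd(q,m)$. Then, with probability at least $1-C/h$,*

$$(e^{-h}\epsilon)^N\le w(\rho_n)\le(e^{h}\epsilon)^N.\tag{3}$$

The last statement explains why the tree is nevertheless observed.

**Proposition 4.** *(i) Every resonance in $J$ of order at most $1/\Delta$ is a node.*

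*(ii) For the Arnold map with $e(\omega)$ transcendental, every resonance has $w(\rho_n)=A_n\epsilon^{|n|}(1+O(\epsilon))$ with $A_n>0$.*

Thus, in the setting of (ii), a mediant of order at most $1/\Delta$ beats any given competitor in its interval at sufficiently weak coupling.

As an example, take $\omega=(1+\sqrt5)/2$, for which $e(\omega)$ is transcendental by the Gelfond–Schneider theorem. With the convergent $P/Q=3/5$ we have $J=(0.3236\ldots,0.3333\ldots)$ and $1/\Delta\approx6.85$. The first mediant $(1+\omega)/8$ has order 9. But $J$ also contains $7\omega-11=0.3262\ldots$, of order 8, whose plateau is therefore wider at weak coupling. The data displayed in [2] could not show such an effect. Their forcing frequencies, 2100 Hz and 3600 Hz, are multiples of 300 Hz. In that unit the parents are the ordinary Farey neighbours $7/4$ and $12/7$, so every resonance between them is a node.

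We now turn to the proofs, beginning with a normal form. It uses Moser's modifying term [14] and a sum of Brjuno type [15]. At a resonance the modifying term plays the role of the bifurcation function in [6].

We work with series $u=\sum_j\epsilon^ju_j(z)$, $z=(x,\theta)$, where $u_j$ is a real trigonometric polynomial with modes $|\nu|\le j$. The norm

$$\|u\|_R=\sum_{j,\nu}R^j|\hat u_j(\nu)|$$

is submultiplicative. Write $u^+(z)=u(z+\alpha)$ and $\phi[u](z)=\phi(x+u(z),\theta)$. Expanding $e(\nu_1u)$ shows that $\|\phi[u]\|_R\le\|\phi\|_{R\exp(2\pi\|u\|_R)}$. Put $\chi_\nu=e(\nu\cdot\alpha)$, and let $\delta_j$ be the minimum of 1 and the nonzero numbers $|\chi_\nu-1|$ with $|\nu|\le j$.

**Lemma 5.** *There is $R_0=R_0(b,K)<1$ with the following property. Let $1\le N\le M$, suppose that $\chi_\nu\ne1$ for $0<|\nu|<N$, and put*

$$B=\sum_{2^s<N}2^{-s}\log\frac1{\delta_{2^s}}+\frac1N\log\frac1{\delta_{M-1}},\qquad R=R_0e^{-4B}.$$

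*There are series $u$ and $\lambda=\lambda^+$, with terms of orders $1,\dots,M-1$ only, such that*

$$E=\lambda+\phi[u]+u-u^+$$

*has only terms of order at least $M$. At radius $R$, the norms of $u,u_x,u_{xx},\lambda$ are at most $1/10$, and $\|E\|_R\le1$. If $\kappa=\epsilon/R\le1$ and $\operatorname{osc}\lambda=\max\lambda-\min\lambda$, then*

$$|w(\rho)-\operatorname{osc}\lambda|\le2\kappa^M,\qquad \operatorname{osc}\lambda\le\kappa^N/5 .\tag{4}$$

*Proof.* Start from $u=\lambda=0$. Choose a radius $R^{(0)}<1$ such that $\|\phi\|_{2R^{(0)}}\le1/2$, and $|\phi_x|<1$ for $\epsilon\le R^{(0)}$.

Before step $s$, assume that $E$ has only orders at least $2^s$. Assume also that at radius $R^{(s)}$ the four bounds of $1/10$ hold and $\|\lambda_x\|\le\delta_{M-1}/10$. Then $\|E\|\le1$, because $e^{\pi/5}<2$. Put $d_s=\delta_{2^{s+1}}$ if $2^{s+1}<N$, and $d_s=\delta_{M-1}$ otherwise. In this step all series are truncated below order $\min(2^{s+1},M)$.

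Differentiating the definition of $E$ gives

$$(1+\phi_x[u])(1+u_x)=1+u_x^++E_x-\lambda_x .$$

Hence corrections $\dot u=(1+u_x)v$ and $\dot\lambda$, of orders at least $2^s$, remove the truncated error if

$$v^+-v=D(\Phi+\dot\lambda),\qquad D=\frac1{1+u_x^+},\qquad \Phi=E-\lambda_xv .$$

Let $\Pi$ be the projection onto the modes with $\chi_\nu=1$. Since $D-1$ and $\lambda_x$ are $O(\epsilon)$, this equation has a unique solution with $\Pi v=0$ and $\Pi\dot\lambda=\dot\lambda$, found order by order. Those modes form a group, so $\dot\lambda=-\Pi(D\Phi)/\Pi D$. Using $\|D-1\|\le1/9$ we obtain

$$\|\dot\lambda\|\le\tfrac54\|\Phi\|,\qquad \|v\|\le\tfrac52d_s^{-1}\|\Phi\|,\qquad \|\Phi\|\le1+\tfrac14\|\Phi\|.$$

Thus $\|\dot\lambda\|\le2$ and $\|\dot u\|\le4/d_s$.

Set $R^{(s+1)}=R^{(s)}(c\,8^{-s}d_s)^{2^{-s}}$, with $c$ a small absolute constant. Passing to this radius multiplies the norms of the corrections by at most $c\,8^{-s}d_s$, while each derivative costs at most $2\pi2^{s+1}$. So $\dot u,\dot u_x,\dot u_{xx},\dot\lambda$ have norms $O(c2^{-s})$. Also $\dot\lambda_x=0$ if $2^{s+1}<N$, and otherwise $\|\dot\lambda_x\|=O(c2^{-s}\delta_{M-1})$. Summing over $s$ closes the induction. The final radius is at least $R^{(0)}(c/8)^2e^{-4B}$, which defines $R_0$.

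The nonconstant modes of $\lambda$ have order at least $N$, which gives the second bound in (4). For the first, put $H(z)=(x+u(z),\theta)$. Then

$$F_\tau(H(z))=H(z+\alpha)+\big(\tau-\rho-\lambda(z)+E(z),\,0\big),\qquad |E|\le\kappa^M .\tag{5}$$

The function $\lambda$ is constant along each sequence $z+k\alpha$. If $\tau-\rho\ge\min\lambda+\kappa^M$, take $z$ at a minimum of $\lambda$. Monotonicity in $x$ then shows that the rotation number is at least $\rho$. Likewise it is at most $\rho$ if $\tau-\rho\le\max\lambda-\kappa^M$.

If $\tau-\rho>\max\lambda+\kappa^M$, then $H^{-1}F_\tau H$ advances $x$ by at least $\rho$ plus a positive constant, so the rotation number exceeds $\rho$. The case $\tau-\rho<\min\lambda-\kappa^M$ is symmetric. ∎

At a resonance $n$, write $\bar n=(q,m)$, $N=|n|$ and $\alpha_n=(\rho_n,\omega)$. Since $\omega$ is irrational, the modes with $\chi_\nu=1$ are the integer multiples of $\bar n$. Let $B_n$ and $R_n$ be the quantities of Lemma 5 at $\alpha_n$ with $M=N^2$. For $N\ge2$ and $\kappa=\epsilon/R_n\le1/2$, (4) gives

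$$2|\hat\lambda(\bar n)|-2\kappa^{N^2}\le w(\rho_n)\le\kappa^N .\tag{6}$$

**Lemma 6.** *If $\alpha\in\mathcal D_\gamma$ and $|\rho_n-\rho|\le N^{-1/2}$, then $B_n\le C_\gamma$.*

*Proof.* Let $|\nu|\le N^2$ with $\nu\cdot\alpha_n\notin\mathbb Z$. If $2|\nu|^4\le\gamma N^{1/2}$, then $\langle\nu\cdot\alpha_n\rangle\ge\frac12\gamma|\nu|^{-3}$.

Otherwise $N<4|\nu|^8/\gamma^2$. We have $q\,\nu\cdot\alpha_n\equiv k\omega \pmod 1$, where $k=q\nu_2-m\nu_1$ and $|k|\le N^3$. So $\langle\nu\cdot\alpha_n\rangle$ is at least $\gamma N^{-10}$ if $k\neq0$, and at least $1/q$ if $k=0$. In all cases it is at least $c_\gamma|\nu|^{-80}$, and this bounds $B_n$. ∎

The main difficulty is to bound $\hat\lambda(\bar n)$ from below. We first compute its leading term. Reversing the signs of $\theta,\omega,b,m$ if necessary, assume $m\ge0$. The function $\Psi(\epsilon)=\epsilon^{-N}\hat\lambda(\bar n)$ is a polynomial, and $\Psi(0)$ is minus the coefficient of $\epsilon^Ne(\bar n\cdot z)$ in $\phi[u]$.

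A product of terms can have a mode with $|\nu|$ equal to its order only if every factor has this property and all their modes lie in the closed quadrant of $\nu$. These extreme modes therefore obey a closed recursion. It shows that $\Psi(0)$ is a polynomial in $a$ of degree at most $N$, and that the $\phi_j$ do not contribute to the coefficient $\Theta$ of $a^N$.

To find $\Theta$, set $\mu=e(\omega)$, $X=\epsilon a\,e(x)/2$ and $Y=\epsilon ab\,e(\theta)/(2(\mu-1))$. Write the extreme part of $2\pi iu$ as $Y+V(X,Y)$. The recursion is $V^+-V=Xe^{Y+V}$ below order $N$, and

$$|\Theta|=\frac{|b|^m\,|\Lambda|}{2\pi\,2^N|\mu-1|^m},\qquad \Lambda=[X^qY^m]\,Xe^{Y+V}.\tag{7}$$

A *marked tree* is a rooted tree on labelled vertices, together with labelled marks placed on its vertices. For a vertex $v$, let $\nu(v)$ be the pair counting the vertices and the marks in the subtree rooted at $v$. Iterating the recursion gives

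$$\Lambda=\frac1{q!\,m!}\sum\ \prod_{v\ne\text{root}}\frac1{\chi_{\nu(v)}-1},\tag{8}$$

where the sum is over marked trees with $q$ vertices and $m$ marks.

Write $\bar n=g(q',m')$ with $g=\gcd(q,m)$. Under the sampling of Theorem 3, $\alpha_n$ is uniformly distributed on the union of the circles

$$\Gamma_\zeta=\{\alpha\in\mathbb R^2/\mathbb Z^2:\chi_{(q',m')}=\zeta\},$$

where $\zeta$ runs over the primitive $g$th roots of unity.

The sum (8) oscillates on these circles. We move the frequencies into the complex domain and apply Jensen's formula, an idea borrowed from Herman's method for Lyapunov exponents [13] and Yoccoz's argument for Siegel disks [16]. At the centre of the disk, the dominant terms of (8) all have the same sign.

**Lemma 7.** *If $\bar n$ is $G$-admissible and $N$ is large in terms of $G$, then the mean of $\log|\Lambda|$ over each $\Gamma_\zeta$ is at least $-C_GN$.*

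*Proof.* Parametrize $\Gamma_\zeta$ by $(e(\rho),e(\omega))=(\ell_0t^{m'},\mu_0t^{-q'})$ with $|t|=1$, where $\ell_0,\mu_0$ are roots of unity. Then $\chi_{\nu(v)}$ is a unimodular constant times $t^{d(v)}$, where

$$d(v)=m'\nu_1(v)-q'\nu_2(v)$$

is the *deficit* of $v$. If $d(v)=0$ and $v$ is not the root, then $\nu(v)=j(q',m')$ with $0<j<g$, and $\chi_{\nu(v)}=\zeta^j\ne1$.

Thus $\Lambda$ is a rational function of $t$ with no poles in $|t|<1$. By Jensen's formula, the mean of $\log|\Lambda|$ is at least $\log|\Lambda(0)|$. At $t=0$,

$$\frac1{1-\chi_{\nu(v)}}=\begin{cases}1,&d(v)>0,\\ 0,&d(v)<0,\\ (1-\zeta^j)^{-1},&d(v)=0,\end{cases}$$

and the last value has modulus at most $g$.

Give a marked tree with $k$ vertices and $l$ marks the weight $1/(k!\,l!)$. Say that it has *type* $j$ if $(k,l)=j(q',m')$. Call it *strict* if, in addition, every vertex other than the root has positive deficit. Let $T_j$ be the total weight of the strict trees of type $j$.

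Among the strict trees are the paths in which the last $i$ vertices carry $\lceil il/k\rceil-1$ marks, for $1\le i<k$. Each vertex of such a path carries at most $G+1$ marks, so

$$T_j\ge(G+1)^{-l}\ge(G+1)^{-Gk}.\tag{9}$$

For $g=1$ we have $|\Lambda(0)|=T_1$, and the proof is finished. For $g>1$ we must show that trees with a zero deficit cannot cancel $T_g$.

Cut such a tree above each non-root vertex of deficit zero. If all its deficits are nonnegative, it falls into strict pieces, and each detached piece can be reattached in at most $q$ ways. Hence

$$\big|(-1)^{q-1}\Lambda(0)-T_g\big|\le\sum_{s=2}^g\ \sum_{j_1+\dots+j_s=g}(gq)^{s-1}T_{j_1}\cdots T_{j_s}.\tag{10}$$

We claim that, for $i+j\le g$,

$$q'\,T_iT_j\le\frac{2g}{\bar h_j}\,T_{i+j},\tag{11}$$

where $\bar h_j$ is the mean depth of a vertex in a strict tree of type $j$.

To prove this, take strict trees $\mathcal P$ and $\mathcal Q$ of types $i$ and $j$ on complementary label sets. Choose a vertex $v$ of $\mathcal P$, a vertex $x$ of $\mathcal Q$, and a non-root vertex $y$ on the path from the root of $\mathcal Q$ to $x$. These choices have total weight $T_iT_j\cdot iq'\cdot jq'\bar h_j$. Now insert $\mathcal P$ above $y$: attach the root of $\mathcal P$ to the parent of $y$, and attach $y$ to $v$. The vertices of $\mathcal Q$ keep their deficits. Those of $\mathcal P$ on the path to $v$ gain $d(y)>0$, and the others are unchanged. The result is a strict tree of type $i+j$ with a distinguished vertex $x$.

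To undo the insertion, it suffices to know the segment from the root of $\mathcal P$ to $y$, which lies on the path to $x$. The deficits at the two ends of this segment are equal, those between are larger, and the subtree sizes at the ends differ by $iq'$. Two segments with the first two properties that share an edge are nested, and the third property then forces them to coincide. So there are at most $(i+j)/i\le g$ candidates. Therefore

$$ij\,q'^2\,\bar h_j\,T_iT_j\le g\,(i+j)q'\,T_{i+j},$$

which implies (11).

It remains to show that $\bar h_j\to\infty$ as $q'\to\infty$. Fix $\beta>1$, and let $Z_i$ be the sum of

$$e^{-k}\beta^{\#\{\text{vertices of depth}<i\}}/k!$$

over rooted labelled trees of all sizes $k$. Cayley's formula gives $Z_0=1$, and $Z_{i+1}=\beta e^{Z_i-1}$, so every $Z_i$ is finite. The marked trees with $k$ vertices and $l$ marks that have at least half their vertices at depth below $i$ therefore have total weight at most

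$$Z_i\,e^k\beta^{-k/2}\,k^l/l!\le Z_i\,e^{2k}\beta^{-k/2}.$$

With $\beta^{1/2}=2e^2(G+1)^G$, this is at most $Z_i2^{-k}T_j$ by (9). So $\bar h_j\ge i/4$ for large $k$, and $i$ is arbitrary.

Since $q'\ge N/(G^2+G)$, (11) makes the right side of (10) $o(T_g)$ as $N\to\infty$, uniformly over admissible $\bar n$. Hence $|\Lambda(0)|\ge T_g/2$, and (9) completes the proof. ∎

*Proof of Theorem 3.* Call $n$ *$h$-regular* if $R_n\ge e^{-h}$, and either $R_n<4\epsilon_0$ or (3) holds. We prove that, for every $\epsilon_0>0$ and $1\le h\le N/4$,

$$\mathbb P(n\text{ is not }h\text{-regular})\le C/h.\tag{12}$$

This contains the theorem. Write $\log^\pm t=\max(0,\pm\log t)$.

On $\Gamma_\zeta$, the number $\chi_\nu$ is uniform on the unit circle unless $\nu$ is parallel to $\bar n$, in which case it is a $g$th root of unity. So $\mathbb P(\delta_j<t)\le Cj^2t$ for $t<1/G$. It follows that $\mathbb E\log(1/\delta_j)\le C\log 2j$, and hence $\mathbb E B_n\le C$. In particular, $\mathbb P(R_n<e^{-h})\le C/h$.

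Apply Lemma 5 and (7) to the Arnold map with $a=b=1$. This gives $\log^+|\Lambda|\le CN(1+B_n)$. Together with Lemma 7, it yields

$$\mathbb E\log^-|\Lambda|=\mathbb E\log^+|\Lambda|-\mathbb E\log|\Lambda|\le CN .$$

Since $|\mu-1|\le2$, (7) gives the same bound for $\Theta$. The mean of $\log^-|a-a_0|$ over $a\in[1,2]$ is bounded uniformly in $a_0\in\mathbb C$. Factoring $\Psi(0)$ as a polynomial in $a$ therefore gives $\mathbb E\log^-|\Psi(0)|\le CN$.

Next we use a standard fact. If $\psi$ is holomorphic and $|\psi|\le1$ in the unit disk, then the mean of $\log(1/|\psi|)$ over $[1/4,1/2]$ is at most $C\log(1/|\psi(0)|)$. For a Blaschke factor with its zero in $|z|\le3/4$, the left side is bounded above and the right side is bounded below. For the other Blaschke factors and for the zero-free factor, Harnack's inequality applies.

When $R_n\ge4\epsilon_0$, Lemma 5 allows us to take $\psi(z)=R_n^N\Psi(4\epsilon_0z)$. Thus

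$$\mathbb E\big[\mathbf 1_{R_n\ge4\epsilon_0}\log^-|\Psi(\epsilon)|\big]\le C\,\mathbb E\big[N\log(1/R_n)+\log^-|\Psi(0)|\big]\le CN .$$

By Markov's inequality, outside an event of probability $C/h$ we have $R_n\ge e^{-h}$, and either $R_n<4\epsilon_0$ or $|\hat\lambda(\bar n)|\ge(e^{-h}\epsilon)^N$.

Suppose that $R_n\geq4\epsilon_0$, so that $\kappa\le1/2$. For $N\ge5$,

$$(e^{-h}\epsilon)^N\ge\kappa^Ne^{-2hN}\ge\kappa^Ne^{-N^2/2}\ge2\kappa^{N^2}.$$

Now (6) gives both sides of (3). ∎

One observation transfers (12) to windows. When $\rho$ is uniform in $[0,1]$ and $r<1/2$, each residue of $p$ modulo $q$ puts a resonance in $I_r$ with probability $2r$, independently of $(\omega,a,\epsilon)$. Hence, for given $(q,m)$,

$$\mathbb E\,\#\{\text{resonances in }I_r\}\le2rq,\qquad \mathbb E\,\#\{\text{those not }h\text{-regular}\}\le 2rq\,C/h,\tag{13}$$

the second bound holding whenever (12) applies.

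*Proof of Theorem 1.* Each use of Lemma 5 below has $B\le C_\gamma$. Take $\epsilon_\gamma=R_0e^{-4C_\gamma}/4$. It suffices to treat one range $[\epsilon_0,2\epsilon_0]$ with $\epsilon_0\le\epsilon_\gamma$, and in part (i) we may assume $\alpha\in[0,1]^2$. Fix $0<\sigma<1/10$.

For the upper bound, almost every $\alpha$ satisfies $\langle\nu\cdot\alpha\rangle\ge c|\nu|^{-2-\sigma}$ for all $\nu\neq0$, with some $c>0$. Let $N=\lfloor(c/2r)^{1/(3+\sigma)}\rfloor$. For $\rho'\in I_r$ and $0<|\nu|\le N$, we have

$$\langle\nu\cdot(\rho',\omega)\rangle\ge\tfrac12\langle\nu\cdot\alpha\rangle\ge\tfrac12\gamma|\nu|^{-3}.$$

Lemma 5 at $(\rho',\omega)$ with $M=N$ has constant $\lambda$, so $W(r)\le2^{1-N}$.

For the lower bound, let $r$ be a small negative power of 2, and put $N_0=r^{-1/3-\sigma}$. Consider the coprime pairs with $N_0\le q\le2N_0$ and $1\le m\le N_0$. Their number is comparable to $N_0^2$, and they are 1-admissible.

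For $\alpha$ uniform in the unit square, the events $\langle q\rho+m\omega\rangle<N_0r$ have probability $2N_0r$. They are pairwise independent, because the vectors $(q,m)$ are pairwise linearly independent. By Chebyshev's inequality, one of them occurs except with probability $O(r^{3\sigma})$, and it places a resonance in $I_r$.

Take $h=r^{-4\sigma}$. By (13), all resonances of these types in $I_r$ are $h$-regular, except with probability $O(rN_0^3/h)=O(r^\sigma)$. Both exceptional probabilities are summable over dyadic $r$, so the Borel–Cantelli lemma applies. If $\alpha\in\mathcal D_\gamma$, Lemma 6 gives $R_n\ge4\epsilon_0$, so regularity implies (3). Letting $\sigma\to0$, we find that almost surely, for all small $r$, there is a resonance in $I_r$ with

$$|n|\le r^{-1/3+o(1)},\qquad w(\rho_n)\ge\exp(-r^{-1/3+o(1)}).\tag{14}$$

This proves (i).

For (ii), there are $O(j)$ nodes of order $j$. By the Borel–Cantelli lemma, almost every $\rho$ is at distance at least $c'j^{-2-\sigma}$ from all of them, for some $c'>0$ and every $j$. A tree interval around $\rho$ whose mediant has order $N$ therefore contains $I_r$ with $r=c'N^{-2-\sigma}$.

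By (14), the interval contains a resonance of order at most $N^{2/3+o(1)}$ and width at least $\exp(-N^{2/3+o(1)})$. For large $N$ this order is less than $N$, so the resonance is not a node.

The denominators of the endpoints satisfy $q+q'\ge N/2$, so the interval has length at most $4\Delta/N$. Lemma 6 then applies to the mediant, and (6) bounds its width by $2^{-N}$. ∎

To identify the widest plateau in a window, we must also exclude competitors arbitrarily close to the leading resonance. For these the divisor $\chi_{\bar n}-1$ has no lower bound, and we compare with a Möbius map instead.

**Lemma 8.** *Let $\bar n=(q,m)$ with $q\geq1$, let $N=|\bar n|$, and let $1\le L\le N$. Suppose that $\chi_{\bar n}\ne1$, and that $|\chi_\nu-1|\ge\delta>0$ whenever $0<|\nu|<N+L$ and $\nu\ne\pm\bar n$. Take $R$ from Lemma 5 with $M=N$, and suppose that $\kappa=\epsilon/R\le1/100$. Then*

$$w(\rho)\le C\eta,\qquad \eta=\kappa^{N+L}+N\kappa^{2N}/\delta .$$

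*Proof.* Here $\lambda$ is constant, and on the plateau $s=\tau-\rho-\lambda$ satisfies $|s|\le\kappa^N$. By (5), the map $H^{-1}F_\tau H$ advances $x$ by $\rho+D(s+E)+O(\kappa^{2N})$, where $D=1/(1+u_x^+)$.

Truncate $D$ below order $L$ and $DE$ below order $N+L$. The truncated $D$ has no modes $\pm\bar n$. Solving for all modes other than $0$ and $\pm\bar n$, we write the advance as

$$\rho+c_1s+c_0+2\operatorname{Re}\big(c\,e(\bar n\cdot z)\big)+v^+-v+O(\kappa^{N+L}).$$

The numbers $c_0,c_1,c$ do not depend on $s$, and $c_1\ge8/9$ and $|c|\le\frac{10}9\kappa^N$. Also $v=O(\kappa^N/\delta)$ and $v_x=O(N\kappa^N/\delta)$.

Along an orbit $z_k$ of the conjugated map, put $y_k=\bar n\cdot z_k-qv(z_k)$. With $\beta=-2\pi iqc$ and $t=\bar n\cdot\alpha+q(c_1s+c_0)$, we obtain

$$y_{k+1}=y_k+t-\frac1\pi\arg\big(1+\beta e(y_k)\big)+O(q\eta).$$

Without the error term, this is a lift of the Möbius circle map $Y\mapsto e(t)(Y+\bar\beta)/(1+\beta Y)$. Its rotation number $\varrho(t)$ is continuous and nondecreasing. When it is not an integer, the trace of the associated matrix gives

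$$\cos^2\pi\varrho=\frac{\cos^2\pi t}{1-|\beta|^2}.$$

So $\varrho$ takes each noninteger value exactly once.

On the plateau, the mean advance of $y_k$ is $\bar n\cdot\alpha\notin\mathbb Z$. Monotonicity gives

$$\varrho(t-Cq\eta)\le\bar n\cdot\alpha\le\varrho(t+Cq\eta).$$

Thus $t$ lies within $Cq\eta$ of a fixed number, and $s$ lies in an interval of length $O(\eta)$. ∎

*Proof of Theorem 2.* Following the lattice method of [12], set

$$\mathcal L_r=\big\{\big(r^{1/3}q,\ r^{1/3}m,\ r^{-2/3}(q\rho+m\omega-p)\big):(q,m,p)\in\mathbb Z^3\big\}.$$

The cone $|y_3|<y_1$ corresponds to $\rho_n\in I_r$. So the least order $N$ of a resonance in $I_r$ satisfies $r^{1/3}N=\xi(\mathcal L_r)$. We use the equidistribution of expanding horospheres [12,17]: for $\alpha$ uniform in $[0,1]^2$, the law of $\mathcal L_r$ converges weakly, as $r\to0$, to the Haar probability measure on lattices of covolume one.

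For $0<\gamma<1$, let $\mathcal O_\gamma$ be the set of lattices with a point $y$ in the cone such that $\gamma<y_1+|y_2|<1/\gamma$, and such that $0$ and $y$ are the only lattice points $y'$ with

$$|y_3'|\le(1+\gamma)y_1',\qquad y_1'+|y_2'|\le(1+\gamma)(y_1+|y_2|).$$

This set is open, and $\xi$ is continuous on it.

Every lattice meets the cone, which contains arbitrarily large balls. Almost every lattice has no nonzero point on its boundary, and no two points in it with the same value of $y_1+|y_2|$, since these are countably many proper algebraic conditions. So the Haar measure of $\mathcal O_\gamma$ tends to one as $\gamma\to0$. It follows that $r^{1/3}N\to\xi(\mathcal L)$ in distribution.

Choose $\gamma$ so that, for small $r$, both $\mathcal L_r\in\mathcal O_\gamma$ and $\alpha\in\mathcal D_\gamma$ hold with probability as close to one as we wish. The least-order resonance $n$ is then unique, and $\gamma r^{-1/3}<N<N_1$, where $N_1=r^{-1/3}/\gamma$.

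By (13), the expected number of resonances in $I_r$ of order below $N_1$ that are not $G$-admissible is $O(rN_1^2+rN_1^3/G)$. The expected number with order between $\gamma r^{-1/3}$ and $N_1$ that are admissible but not $h$-regular is at most $C_G\,rN_1^3/h$. Since $rN_1^3=\gamma^{-3}$, we can make both small by choosing $G$ and then $h$, independently of $r$ and $\epsilon_0$. Thus (3) holds for $n$ with high probability once $r$ and $\epsilon_0$ are small.

Now let $\rho'\in I_r$ with $\rho'\ne\rho_n$, and put $\alpha'=(\rho',\omega)$. Since $2r<1/q$, we have $\bar n\cdot\alpha'\notin\mathbb Z$. Consider $0<|\nu|\le(1+\gamma)N$ with $\nu\ne\pm\bar n$.

If $\nu_1=0$ or $2r|\nu|^4\le\gamma$, the Diophantine condition gives $\langle\nu\cdot\alpha'\rangle\ge\frac12\gamma|\nu|^{-3}$. Otherwise, by the definition of $\mathcal O_\gamma$, every number $(p'-\nu_2\omega)/\nu_1$ with $p'\in\mathbb Z$ is farther than $(1+\gamma)r$ from $\rho$. Hence

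$$\langle\nu\cdot\alpha'\rangle\ge\gamma r\ge\tfrac12\gamma^2|\nu|^{-4}.$$

Lemma 8 therefore applies at $\alpha'$ with $L=\lceil\gamma N\rceil$, $\kappa\le C_\gamma\epsilon$ and $\delta\ge c_\gamma N^{-4}$. After enlarging $C_\gamma$, it gives

$$w(\rho')\le(C_\gamma\epsilon)^{(1+\gamma)N}.$$

For small $\epsilon_0$ this is less than the lower bound in (3). So $n$ has the widest plateau, and $\log W(r)/(N\log\epsilon)\to1$ in probability. ∎

*Proof of Proposition 4.* (i) Write $\rho_n=(1-t)/P+t\omega/Q$ with $0<t<1$. Then

$$q-Pp+Qm=(Q-P\omega)(m+tq/Q).$$

The left side is an integer, and the right side has modulus less than $\Delta|n|\le1$. So both vanish. Hence $j=-m=tq/Q$ and $i=p=(1-t)q/P$ are positive, coprime, and satisfy $q=iP+jQ$. Thus $n$ is a node.

(ii) Lemma 5 with $M=N+1$ gives $w(\rho_n)=4|\Theta|(\epsilon a)^N+O(\epsilon^{N+1})$. We must show that $\Lambda\ne0$. On $\Gamma_\zeta$ it is a rational function of $t$ with algebraic coefficients, and $t$ is transcendental when $e(\omega)$ is. So it suffices to find one point of $\Gamma_\zeta$ at which $\Lambda$ is finite and nonzero.

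The circle contains a point where $\mu=1$ and $\ell=e(\rho)$ is a primitive $q$th root of unity. There the factors in (8) do not depend on the marks, so $\Lambda=q^m\Lambda_0/m!$. Here $\Lambda_0$ is the obstruction at order $q+1$ to linearizing $X\mapsto\ell Xe^X$, by the substitution $X\mapsto Xe^V$.

If $\Lambda_0=0$, this entire map has at least two cycles of attracting petals at the origin. By Fatou's theorem [18], the immediate basin of each such cycle contains a singular value. But the only singular values are $-\ell/e$ and the fixed point $0$ itself, a contradiction. ∎

In summary, the principle behind [2], that simpler resonances have wider plateaux, holds in a precise probabilistic form for the maps (2). The generalized Farey tree lists all the resonances in its interval up to the inverse detuning. At high order the widest plateaux lie off the tree, and they obey a one-third law whose weak-coupling fluctuations are the same for every map in the class. Theorems 1–3 concern weak nonlinearity and typical frequencies and couplings. They make no claim for a prescribed frequency, for critical maps, or for the circuit and pulse-driven models of [2], which are not of the form (2).

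---

[1] C. Baesens, J. Guckenheimer, S. Kim and R. S. MacKay, Physica D **49**, 387 (1991).

[2] J. H. E. Cartwright, D. L. González and O. Piro, Phys. Rev. E **59**, 2902 (1999).

[3] M. Ding, C. Grebogi and E. Ott, Phys. Rev. A **39**, 2593 (1989).

[4] V. I. Arnold, Russian Math. Surveys **38**(4), 215 (1983); O. G. Galkin, J. Nonlinear Sci. **4**, 127 (1994).

[5] P. Glendinning, U. Feudel, A. S. Pikovsky and J. Stark, Physica D **140**, 227 (2000).

[6] A. Delshams and R. Ortega, arXiv:2603.26912.

[7] J. Wang and T. Jäger, arXiv:1504.03887.

[8] J. Wang and Z. Zhang, arXiv:2209.02087.

[9] R. Krikorian, J. Wang, J. You and Q. Zhou, arXiv:1609.07284.

[10] M. Leguil, J. You, Z. Zhao and Q. Zhou, arXiv:1712.04700; L. Ge, J. You and Q. Zhou, arXiv:2407.05490.

[11] J. D. Meiss and E. Sander, Physica D **428**, 133048 (2021); see also arXiv:2310.11600.

[12] J. Marklof, *Smallest denominators*, arXiv:2310.11251, Sec. 6.

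[13] M. R. Herman, Comment. Math. Helv. **58**, 453 (1983).

[14] J. Moser, Math. Ann. **169**, 136 (1967).

[15] A. D. Brjuno, Trans. Moscow Math. Soc. **25**, 131 (1971).

[16] J.-C. Yoccoz, Astérisque **231**, 3 (1995).

[17] J. Marklof and A. Strömbergsson, Ann. of Math. **172**, 1949 (2010), Sec. 5.

[18] W. Bergweiler, Bull. Amer. Math. Soc. **29**, 151 (1993).
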